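\documentclass[aps,prx,onecolumn,11pt,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Laplacian peak state transfer: trees at every distance and the quintic cost of distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
Two vertices of a graph have Laplacian peak state transfer if the transition amplitude between them attains, at some time, the largest value that the spectral idempotents allow.
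We show that transfer at distance $d$ requires $\Omega(d^5/\log^4 d)$ edges, and that $O_\varepsilon(d^5)$ edges suffice even when the amplitude must exceed $1-\varepsilon$. The cost of distance is therefore $d^{5+o(1)}$ at every prescribed amplitude below one.
The lower bound also applies to Laplacian perfect state transfer, where the previous bound was quadratic.
We further show that, for every $d$, infinitely many trees have Laplacian peak state transfer from the root to all vertices at distance $d$. The largest distance previously found in a tree was three.
These results answer three questions of Osborne and Houck, the first of them up to logarithmic factors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A quantum wire should carry a qubit from one register to another with no control other than the choice of when to read it out. Suppose the wire consists of spins with equal Heisenberg couplings along the edges of a graph $G$. A single excitation then evolves under $\mathrm e^{\ii tL}$, where $L$ is the Laplacian of $G$ \cite{bose}, so designing a wire means choosing a graph. We would like the graph to be long and sparse, and the transfer to be reliable at a known time.

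Write $L=\sum_\theta\theta E_\theta$ for the spectral decomposition. The quantity $|(\mathrm e^{\ii tL})_{u,v}|$ never exceeds
\[
(B_L)_{u,v}:=\sum_\theta|(E_\theta)_{u,v}|\le 1 .
\]
Coutinho, Guo, and Schmeits \cite{cgs} say that $u$ and $v$ have peak state transfer when this bound is attained. We call $(B_L)_{u,v}$ the amplitude; amplitude one is perfect state transfer. The first question is how much a long wire must cost.

\begin{prob}[of Coutinho, Guo, and Schmeits \cite{cgs}, and Osborne and Houck \cite{oh}]
How many edges does Laplacian peak state transfer at distance $d$ require?
\end{prob}

Osborne and Houck \cite{oh} proved that $\Omega(d^2)$ edges are needed and constructed graphs $P_d$ with $\Theta(d^5)$ edges. For Laplacian perfect state transfer, Coutinho \cite{coutinho} had also obtained a quadratic lower bound. Both lower bounds come from the trace of $L$. Using the heat kernel instead, we prove that $\Omega(d^5/\log^4d)$ edges are needed (Theorem \ref{thm:lower}). Thus five is the correct exponent. For chains and for Laplacian integral graphs we remove the logarithms.

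The amplitude of $P_d$ tends to zero, which leaves open the cost of a reliable wire.

\begin{prob}[of Osborne and Houck \cite{oh}]
Can the amplitude stay bounded away from zero with polynomially many edges?
\end{prob}

We show that reliability costs only a constant factor over $P_d$. For every $\varepsilon>0$ and all large $d$, we give an explicit graph with $O_\varepsilon(d^5)$ edges and Laplacian peak state transfer at distance $d$ with amplitude above $1-\varepsilon$ (Theorem \ref{thm:upper}).

Trees are the most constrained case. No tree with more than two vertices has Laplacian perfect state transfer \cite{cl}. Osborne and Houck classified the trees of diameter at most four with Laplacian peak state transfer, and found an example with transfer at distance three.

\begin{prob}[of Osborne and Houck \cite{oh}]
Is the distance of Laplacian peak state transfer in trees bounded?
\end{prob}

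It is not, as they suspected: every distance occurs (Theorem \ref{thm:trees}). The difficulty is Diophantine, since transfer at distance $d$ requires at least $d+1$ integer eigenvalues with prescribed parities. For the adjacency matrix, Csikv\'ari \cite{csikvari} constructed integral trees of arbitrarily large diameter. There is no direct Laplacian analogue, because every tree other than a star has a Laplacian eigenvalue in $(0,1)$ \cite{gms}. All such eigenvalues must be hidden from the pair of vertices.

Our starting point is an observation of \cite{oh}: two nonisomorphic branches of height two can have the same poles, and can then be mixed without creating new eigenvalues at the root. We produce large families of such branches at every height. Choosing their multiplicities then becomes a linear problem, which we solve over $\R$ to obtain positivity and over the $2$-adic numbers to obtain the parities.

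\section{Preliminaries}
Graphs are finite, simple, and unweighted, with $n$ vertices and $m$ edges. The mutual eigenvalue support of $u$ and $v$ is $\ev_L(u,v)=\{\theta:(E_\theta)_{u,v}\ne0\}$. It is the set of poles of
\begin{equation}\label{eq:resolvent}
[(L-\theta\mathbb I)^{-1}]_{u,v}=\sum_\mu\frac{(E_\mu)_{u,v}}{\mu-\theta}.
\end{equation}
By definition, there is peak state transfer at time $\tau$ whenever
\begin{equation}\label{eq:peak}
\mathrm e^{\ii\tau\theta}=\sgn (E_\theta)_{u,v}\qquad\text{for all }\theta\in\ev_L(u,v).
\end{equation}
In the other direction we need only the following.

\begin{lemma}[Coutinho-Guo-Schmeits \cite{cgs}, Corollary 5.4]\label{lem:integer}
If distinct vertices $u,v$ of a connected graph have Laplacian peak state transfer, then $\ev_L(u,v)\subset\Z$.
\end{lemma}

We write $\Z_2\subset\Q_2$ for the $2$-adic integers and numbers, and use two standard facts. First, if a real or $2$-adic monic polynomial splits with distinct roots, then so does every nearby monic polynomial of the same degree, with nearby roots. Second, $\Q$ is dense in $\R\times\Q_2$. Hence a linear system with rational coefficients, a real solution, and a $2$-adic solution has a rational solution arbitrarily close to both. We refer to this as weak approximation.

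\subsection{Grounded Weyl functions}
Let $T$ be a tree with root $z$, and let $T_v$ consist of $v$ and its descendants. Following \cite{oh}, put
\[
W_v=[(L(T_v)+e_ve_v^\intercal-\theta\mathbb I)^{-1}]_{v,v}.
\]
Taking Schur complements gives the following identities.

\begin{lemma}[Osborne-Houck \cite{oh}, Section II]\label{lem:weyl}
If $v$ has $N$ children $c$, then $W_v^{-1}=N+1-\theta-\sum_cW_c$. If $z=v_0,\dots,v_d=v$ is a path, then
\[
[(L-\theta\mathbb I)^{-1}]_{z,v}=\frac{W_{v_1}\cdots W_{v_d}}{W_z^{-1}-1}.
\]
\end{lemma}

\section{Laplacian peak state transfer in deep trees}
\subsection{Tuned trees}
Throughout this section, $x=1-\theta$.

\begin{definition}
A single vertex is a \emph{tuned} tree of height $0$ with \emph{signature} $(0,1)$. A rooted tree is tuned of height $h\ge1$ if its branches are tuned of height $h-1$ with signatures $(R_1,P),\dots,(R_N,P)$, the second polynomial being the same for all of them. Its signature is then $(P,Q)$, where
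\begin{equation}\label{eq:signature}
Q=(x+N)P+1-\sum_{c=1}^NR_c .
\end{equation}
\end{definition}

Thus $Q\in\Z[x]$ is monic of degree $h$.

\begin{lemma}\label{lem:tuned}
Let $T$ be tuned with root $z$ and signature $(P,Q)$, and let $T_v$ have signature $(P_v,Q_v)$. Then
\[
[(L-\theta\mathbb I)^{-1}]_{z,v}=\frac{1-\theta P_v}{-\theta\,(Q-P)}.
\]
\end{lemma}
\begin{proof}
Write $Q^*=1-\theta Q$, and similarly for other polynomials. Equation (\ref{eq:signature}) says that $Q^*=(x+N)P^*-\sum_cR_c^*$. By induction on the height and Lemma \ref{lem:weyl}, $W_v=P_v^*/Q_v^*$. The product in Lemma \ref{lem:weyl} telescopes to $P_v^*/P^*$, and $W_z^{-1}-1=(Q^*-P^*)/P^*$.
\end{proof}

So we need tuned trees for which $Q-P$ has integer roots with the right residues. The residues are already available in balanced trees, provided we accept $2$-adic roots.

\subsection{Balanced trees over the $2$-adic integers}
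For a vector $b=(b_1,\dots,b_k)$ over any commutative ring, put
\begin{equation}\label{eq:balanced}
Q_{-1}=0,\qquad Q_0=1,\qquad Q_h=(x+b_h)Q_{h-1}+1-b_hQ_{h-2},\qquad F_b=Q_k-Q_{k-1}.
\end{equation}
When the $b_h$ are positive integers, $(Q_{k-1},Q_k)$ is the signature of the tree in which every vertex of height $h$ has $b_h$ children.

\begin{proposition}\label{prop:dyadic}
Let $k+1$ be a power of two and let $\epsilon_1,\dots,\epsilon_k\in\{\pm1\}$. There is a vector $b$ of positive integers such that $F_b=\prod_{r=1}^k(\mu_r-\theta)$, where the $\mu_r\in\Z_2$ are distinct and $\mu_r\equiv1-\epsilon_r\pmod 4$.
\end{proposition}
\begin{proof}
Put $t=-\theta$ and $F_h=Q_h-Q_{h-1}$. Then (\ref{eq:balanced}) becomes
\[
F_h=Q^*_{h-1}+b_hF_{h-1},\qquad Q_h^*=Q_{h-1}^*+tF_h .
\]
At $b=(1,\dots,1)$ we get $F_h=U_h$, where $U_{-1}=0$, $U_0=1$, and $U_{h+1}=(t+2)U_h-U_{h-1}$. These are Chebyshev polynomials. They satisfy $U_{2j+1}\equiv tU_j^2\pmod2$, so $F_k\equiv t^k\pmod 2$.

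We claim that the map from $b$ to the $k$ nonleading coefficients of $F_b$ has odd Jacobian at this point. The derivatives of $F_i$ and $F_{i+1}$ with respect to $b_i$ are $U_{i-1}$ and $(t+1)U_{i-1}$, and the later derivatives obey the Chebyshev recurrence. Hence
\[
\frac{\partial F_k}{\partial b_i}=U_{i-1}(U_{k-i}-U_{k-i-1}).
\]
The product rule $U_aU_{a'}=U_{|a-a'|}+U_{|a-a'|+2}+\dots+U_{a+a'}$ gives
\[
\frac{\partial F_k}{\partial b_i}\equiv\sum_{j=n_i}^{k-1}U_j\pmod 2,\qquad
n_i=\begin{cases}k-2i,&i\le k/2,\\ 2i-k-1,&i>k/2.\end{cases}
\]
The numbers $n_1,\dots,n_k$ are a permutation of $0,\dots,k-1$. These derivatives are therefore independent modulo $2$, which proves the claim.

Choose distinct integers $\mu_r\equiv1-\epsilon_r\pmod4$. Since $\prod_r(t+\mu_r)\equiv t^k\pmod 2$, Hensel's lemma gives $b\in\Z_2^k$ with $F_b=\prod_r(t+\mu_r)$. The required property of $F_b$ is open in $b$, and the positive integers are dense in $\Z_2$.
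\end{proof}

\subsection{Polynomial families of tuned trees}
We now let the degrees and multiplicities be polynomials in a parameter $M$. A statement holds \emph{for admissible $M$} if there are an integer $e$ and an odd integer $o$ such that it holds for all sufficiently large $M$ with $M\equiv1\pmod{2^e}$ and $o\mid M$. Finitely many such statements hold together for infinitely many $M$. Clearing denominators shows that
\begin{equation}\label{eq:admissible}
\phi\in M\Q[M],\ \ \phi(1)\in\Z_2\quad\Longrightarrow\quad
\phi(M)\in\Z,\ \ \phi(M)\equiv\phi(1)\!\!\pmod4\ \text{ for admissible }M.
\end{equation}

Fix a rational $\kappa>0$ and put $y=x+\kappa M^2$. We work in $\Q[y,M]$, where degree means total degree. Define homogeneous polynomials by $D_{-1}=0$, $D_0=1$, and $D_h=yD_{h-1}-\kappa M^2D_{h-2}$. Their sums $H_h=D_0+\dots+D_h$, with $H_{-1}=0$, satisfy
\[
H_h=yH_{h-1}-\kappa M^2H_{h-2}+1 .
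\]
Let
\[
I_h=\operatorname{span}_\Q\{M^ay^{h-j}:1\le j\le h,\ j/2<a\le j\},\qquad \A_h=H_h+I_h ,
\]
and let $I_h'\subset I_h$ be spanned by the monomials with $j\ge3$. The only other monomials in $I_h$ are $My^{h-1}$ and $M^2y^{h-2}$. Comparing exponents gives two facts, which remain true over $\R$ and $\Q_2$.
\begin{itemize}
\item[(F1)] $yI_{h-1}+MI_{h-1}\subset I_h$ and $MI_{h-2}+M^2I_{h-2}\subset I_h'$.
\item[(F2)] An element of $I_h'$ with no term of degree $h$ lies in $MI_{h-2}$. An element of $I'_h$ that vanishes at $M=1$ lies in $(M^2-M)I_{h-2}$.
\end{itemize}

Write $\sigma_1,\sigma_2$ for the first two elementary symmetric functions. For $\beta\in\Q^h$, put
\[
\A_h(\beta)=H_h+\sigma_1(\beta)My^{h-1}+\sigma_2(\beta)M^2y^{h-2}+I_h' ,
\]
omitting the $\sigma_2$ term when $h=1$. Let $\beta'$ denote $\beta$ without its last entry.

\begin{definition}
A \emph{datum} of height $h\ge2$ is a triple $(\beta,P,Q)$ with $\beta\in\Q^h$, $P\in\A_{h-1}(\beta')$, and $Q\in\A_h(\beta)$. We associate to it
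\[
N=\kappa M^2+\beta_hM,\qquad S=(x+N)P+1-Q .
\]
\end{definition}

Since $x+N=y+\beta_hM$, we have
\[
(x+N)P+1-NH_{h-2}=H_h+\beta_hMD_{h-1}+(y+\beta_hM)(P-H_{h-1}).
\]
This lies in $\A_h(\beta)$, by (F1) and the relations $\sigma_1(\beta)=\sigma_1(\beta')+\beta_h$ and $\sigma_2(\beta)=\sigma_2(\beta')+\beta_h\sigma_1(\beta')$. Therefore, given $\beta$ and $P\in\A_{h-1}(\beta')$,
\begin{equation}\label{eq:S}
Q\in\A_h(\beta)\quad\Longleftrightarrow\quad S\in NH_{h-2}+I_h'.
\end{equation}
In particular, (\ref{eq:balanced}) with $b_i=\kappa M^2+\beta_iM$ produces data of every height. We call these \emph{balanced}.

Each $Q\in\A_h$ has two \emph{shadows}, both monic of degree $h$ in $y$. The real shadow $[Q]_\infty$ is the degree-$h$ part of $Q$, evaluated at $M=1$. The $2$-adic shadow $[Q]_2$ is all of $Q$, evaluated at $M=1$. Both shadow maps are affine, and both are onto the monic rational polynomials of degree $h$.

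We regard two data as close when their vectors $\beta$ are close in both absolute values, their real shadows are close over $\R$, and their $2$-adic shadows are close over $\Q_2$. The next lemma is the reason for this topology: whether $S$ splits into branches can be decided from the shadows alone.

\begin{lemma}\label{lem:mix}
Let $(\beta,P,Q)$ be a datum of height $h\ge3$, and let $R_0,\dots,R_l$ affinely span $\A_{h-2}$. Suppose there are real $a_c>0$ and $n_c\in\Z_2$ with
\begin{equation}\label{eq:local}
(y+\beta_h)[P]_\infty-[Q]_\infty=\sum_ca_c[R_c]_\infty,\qquad
(y+\beta_h)[P]_2+1-[Q]_2=\sum_cn_c[R_c]_2 .
\end{equation}
Then there are polynomials $N_c\in\Q M^2+\Q M$, taking positive integer values for admissible $M$, such that
\begin{equation}\label{eq:global}
\sum_cN_c=N,\qquad\sum_cN_cR_c=S .
\end{equation}
\end{lemma}
\begin{proof}
Write $N_c=\nu_cM^2+\nu_c'M$, so that (\ref{eq:global}) is a rational linear system in the $\nu_c$ and $\nu_c'$. The left sides of (\ref{eq:local}) are the degree-$h$ part of $S$ and the whole of $S$, each evaluated at $M=1$. By (\ref{eq:S}), comparing coefficients of $y^{h-2}$ gives $\sum a_c=\kappa$ and $\sum n_c=\kappa+\beta_h$.

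Over $\R$, (\ref{eq:S}) and (F1) give
\[
S-M^2\sum a_cR_c=\beta_hMH_{h-2}+Z,\qquad Z\in I_h' ,
\]
and $Z$ has no term of degree $h$. By (F2) and affine spanning, the right side equals $M\sum\nu_c'R_c$ with $\sum\nu_c'=\beta_h$. This is a real solution with $\nu_c=a_c>0$.

Over $\Q_2$, we similarly have
\[
S-M\sum n_cR_c=\kappa(M^2-M)H_{h-2}+Z,\qquad Z\in I_h' ,
\]
and $Z$ vanishes at $M=1$. The right side therefore equals $(M^2-M)\sum\nu_cR_c$ with $\sum\nu_c=\kappa$. Then $N_c=n_cM+\nu_c(M^2-M)$ is a $2$-adic solution with $N_c(1)\in\Z_2$.

Weak approximation gives a rational solution with $\nu_c>0$ and $N_c(1)\in\Z_2$. Now apply (\ref{eq:admissible}).
\end{proof}

To control the signs of the idempotents later, we keep track of one level of the tree. Fix $h_0\ge2$ and an open set $\mathcal O$ of real monic polynomials of degree $h_0$.

\begin{definition}
A datum $(\beta,P,Q)$ is \emph{realizable} if there is a finite set $\mathcal U\subset\A_{h_0}$, with real shadows in $\mathcal O$, such that the following holds for admissible $M$. Evaluated at $M$, the pair $(P,Q)$ is the signature of a tuned tree, and $Q_w$ is the evaluation of a member of $\mathcal U$ for every vertex $w$ of height $h_0$ in that tree. A datum is \emph{stable} if all sufficiently close data are realizable.
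\end{definition}

The stable data form an open set.

\begin{proposition}\label{prop:stable}
Let $k\ge h_0$, and let $\beta^\circ\in\Q^k$ satisfy $\beta_1^\circ\ne\beta_2^\circ$ and $\kappa+\beta_i^\circ\in\Z_2$ for all $i$. Let $X_h^\circ$ be the balanced datum with vector $(\beta^\circ_1,\dots,\beta^\circ_h)$. Suppose that the second polynomial of $X^\circ_{h_0}$ has real shadow in $\mathcal O$. Then, for $2\le h\le k$, every neighborhood of $X_h^\circ$ contains a stable datum with the same vector.
\end{proposition}
\begin{proof}
A datum of height $2$ is determined by its vector and is balanced. By (\ref{eq:admissible}), it is stable provided that $\kappa+\beta_1,\kappa+\beta_2\in\Z_2$ and, if $h_0=2$, that $[Q]_\infty\in\mathcal O$. This proves the case $h=2$.

Let $h\ge3$, and take a stable datum $X_0=(\alpha,R_0,P)$ close to $X^\circ_{h-1}$, where $\alpha=(\beta_1^\circ,\dots,\beta_{h-1}^\circ)$.

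\emph{Step 1: many branches with the same second polynomial.} We find stable data
\[
X_c=(\rho_c\alpha,R_c,P),\qquad 0\le c\le l,
\]
where each $\rho_c$ is a rational linear map preserving $\sigma_1$ and $\sigma_2$, and the $R_c$ affinely span $\A_{h-2}$.

If $h=3$, use $X_0$ and the datum with the two entries of $\alpha$ exchanged. Their first polynomials are $y+1+\alpha_1M$ and $y+1+\alpha_2M$, which span the line $\A_1$.

If $h\ge4$, first add to $R_0$ multiples of the basis monomials of $I'_{h-2}$ that are nonzero and small in both absolute values. Next, rotate coordinates $1,2,h-1$ of $\alpha$ about the axis $(1,1,1)$, keeping the $I_{h-2}'$ component of $R_0$ fixed. Cayley transforms with a parameter small in both absolute values give infinitely many rational rotations close to the identity. Since $\alpha_1\ne\alpha_2$, these move $\alpha$ through infinitely many points of a circle, on which each value $\xi$ of the last coordinate occurs at most twice. In the new first polynomial minus $H_{h-2}$, the coefficients of $My^{h-3}$ and $M^2y^{h-4}$ are
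\[
\sigma_1(\alpha)-\xi\qquad\text{and}\qquad\sigma_2(\alpha)-\xi\,(\sigma_1(\alpha)-\xi).
\]
Three distinct values of $\xi$ give three affinely independent points. All the data just described are close to $X_0$, hence stable, and their first polynomials span $\A_{h-2}$.

\emph{Step 2: a stable datum of height $h$.} Let $\delta>0$ be rational and small in both absolute values. By (\ref{eq:S}) and (F1), there is a datum $Y$ with vector $(\alpha,\beta_h^\circ)$, first polynomial $P$, and
\[
S=NR_0+\delta M^2\sum_{c=1}^l(R_c-R_0).
\]
It is as close to $X_h^\circ$ as we wish. It satisfies (\ref{eq:local}) with $a_c=n_c=\delta$ for $c\ge1$, $a_0=\kappa-l\delta$, and $n_0=\kappa+\beta_h^\circ-l\delta$.

Let $\tilde Y=(\tilde\beta,\tilde P,\tilde Q)$ be close to $Y$. Define data $\tilde X_c=(\rho_c\tilde\beta',\tilde R_c,\tilde P)$ by giving $\tilde R_c$ the same $I'_{h-2}$ component as $R_c$. Each $\tilde X_c$ is close to $X_c$, so it is realizable. The $\tilde R_c$ depend only on $\tilde\beta'$, and continuously, so they still affinely span $\A_{h-2}$.

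The shadows of the $R_c$, of either kind, linearly span all polynomials of degree at most $h-2$. Both systems in (\ref{eq:local}) therefore have full row rank. Hence they retain solutions with $a_c>0$ and $n_c\in\Z_2$ after the perturbation, and Lemma \ref{lem:mix} supplies multiplicities $N_c$ for $\tilde Y$.

For each $c$, attach to a new root $N_c$ copies of a tree realizing $\tilde X_c$. By (\ref{eq:signature}) and (\ref{eq:global}), the result has signature $(\tilde P,\tilde Q)$. The condition at height $h_0$ is vacuous if $h<h_0$, follows from closeness to $X_h^\circ$ if $h=h_0$, and is inherited from the branches if $h>h_0$. Thus $Y$ is stable.
\end{proof}

\subsection{Transfer at every distance}
We now combine Propositions \ref{prop:dyadic} and \ref{prop:stable}.

\begin{theorem}\label{thm:trees}
For every $d\ge1$, there are infinitely many rooted trees with Laplacian peak state transfer at time $\pi/2$ between the root and every vertex at distance $d$ from it. In each tree such vertices exist, and every eigenvalue in the support of the root is an even integer.
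\end{theorem}
\begin{proof}
Choose $k\ge d+3$ with $k+1$ a power of two, and put $h_0=k-d-1$.

\emph{Step 1: the signs.} For $\alpha\in\R^k$, put $q_{-1}=0$, $q_0=1$, and $q_h=(y+\alpha_h)q_{h-1}-q_{h-2}$. Each $q_h$ has distinct real roots, and consecutive ones are coprime. For $h\ge h_0+2$, if $q_{h-1}$ is coprime to $q_{h_0}$, then so is $q_h$ for all but finitely many $\alpha_h$. We may therefore choose $\alpha$ with $q_k$ and $q_{h_0}$ coprime. Translating all entries, we may also assume $\sigma_1(\alpha')=0$. Write $q_k=\prod_r(y+\ell^0_r)$ and define
\[
\epsilon_r=\sgn\frac{q_{h_0}(-\ell^0_r)}{\prod_{j\ne r}(\ell^0_j-\ell^0_r)} .
\]

\emph{Step 2: a stable datum.} Take $b$ from Proposition \ref{prop:dyadic} for these signs, and let $\kappa$ be the mean of $b_1,\dots,b_{k-1}$. Both $\sqrt\kappa\,\alpha$ and $(b_i-\kappa)_i$ lie on the hyperplane $\sigma_1(\beta')=0$. Choose a rational $\beta^\circ$ on this hyperplane, with $\beta_1^\circ\ne\beta_2^\circ$, close to the first vector over $\R$ and to the second over $\Q_2$.

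The real shadows of the corresponding balanced polynomials are close to $\kappa^{h/2}q_h(y/\sqrt\kappa)$. Their $2$-adic shadows are close to the polynomials (\ref{eq:balanced}) for $b$. So we can choose $\mathcal O$, and then apply Proposition \ref{prop:stable}, to get a stable datum $Y=(\beta^\circ,P,Q)$ of height $k$ with
\[
[Q]_\infty=\prod_r(y+\ell^\infty_r),\qquad [Q]_2-[P]_2=\prod_r(y+\ell^{(2)}_r),
\]
and with the following properties.
\begin{itemize}
\item[(a)] The $\ell^\infty_r\in\R$ are distinct. For every $q\in\mathcal O$ and every $\ell$ in a fixed neighborhood of $\ell^\infty$, the ratio $q(-\ell_r)/\prod_{j\ne r}(\ell_j-\ell_r)$ has sign $\epsilon_r$.
\item[(b)] The $\ell_r^{(2)}\in\Q_2$ are distinct, and $1+\kappa+\ell^{(2)}_r\equiv1-\epsilon_r\pmod4$.
\end{itemize}

\emph{Step 3: rational roots.} Put $\eta=(\beta^\circ_1,\dots,\beta^\circ_{k-1})$, so that $\sigma_1(\eta)=0$. By the definition of a datum, both $[Q]_\infty$ and $[Q]_2-[P]_2$ begin
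\[
y^k+\beta_k^\circ y^{k-1}+\omega y^{k-2},\qquad \omega=\sigma_2(\eta)-(k-1)\kappa .
\]
Thus $\ell^\infty$ and $\ell^{(2)}$ both satisfy $\sigma_1(\ell)=\beta_k^\circ$ and $\sigma_2(\ell)=\omega$. The second equation is linear in $\ell_r$, with coefficient $\sigma_1(\ell)-\ell_r$. At each of the two points this coefficient vanishes for at most one $r$, so for some $r$ it vanishes at neither. Approximate the other coordinates by rationals and solve for $\ell_r$. This gives $\ell\in\Q^k$ with $\sigma_2(\ell)=\omega$, as close as we wish to $\ell^\infty$ over $\R$ and to $\ell^{(2)}$ over $\Q_2$.

Now put
\[
\tilde P=H_{k-1}+\sigma_2(\eta)M^2y^{k-3}+\sum_{j=3}^{k-1}p_jM^jy^{k-1-j},\qquad
F=\prod_r(y+\ell_rM),\qquad \tilde Q=\tilde P+F .
\]
By weak approximation, choose the rationals $p_j$ so that both shadows of $\tilde P$ are close to those of $P$. We have $\tilde P\in\A_{k-1}(\eta)$. Moreover $\tilde P-H_{k-1}\in I_k'$, because $(j+1)/2<j$ for $j\ge2$. Since
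\[
\tilde Q-H_k=(\tilde P-H_{k-1})+(F-D_k),
\]
it follows that $\tilde Q\in\A_k(\tilde\beta)$ for $\tilde\beta=(\eta,\sigma_1(\ell))$. The datum $(\tilde\beta,\tilde P,\tilde Q)$ is close to $Y$, and is therefore realizable.

\emph{Step 4: the transfer.} For admissible $M$ we obtain a tuned tree of height $k$, with root $z$, such that
\[
\tilde Q-\tilde P=\prod_r(\lambda_r-\theta),\qquad\lambda_r=1+\kappa M^2+\ell_rM .
\]
By (b) and (\ref{eq:admissible}), the $\lambda_r$ are distinct positive integers with $\lambda_r\equiv1-\epsilon_r\pmod4$. By Lemma \ref{lem:tuned}, the support of $z$ is contained in $\{0,\lambda_1,\dots,\lambda_k\}$.

Let $v$ be at distance $d$ from $z$. Its children have height $h_0$, so $P_v$ is the evaluation of some $U$ in the finite set $\mathcal U$. At $\theta=\lambda_r$ we have $y=-\ell_rM$. Lemma \ref{lem:tuned} and (\ref{eq:resolvent}) give
\[
(E_{\lambda_r})_{z,v}=\frac{P_v|_{\theta=\lambda_r}-1/\lambda_r}{\prod_{j\ne r}(\lambda_j-\lambda_r)}
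=M^{-d}\left(\frac{[U]_\infty(-\ell_r)}{\prod_{j\ne r}(\ell_j-\ell_r)}+o(1)\right).
\]
By (a), for large $M$ this has sign $\epsilon_r=\mathrm e^{\ii\pi\lambda_r/2}$. Also $(E_0)_{z,v}=1/n>0$. So (\ref{eq:peak}) holds with $\tau=\pi/2$. The degree of the root grows with $M$, which gives infinitely many trees.
\end{proof}

\begin{remark}
The roots of these trees are periodic at time $\pi$, so Laplacian periodic vertices in trees can have arbitrarily large eccentricity. The trees are not economical: Osborne and Houck \cite{oh} show that any example has at least $d!$ vertices. We next allow cycles.
\end{remark}

\section{Economic Laplacian peak state transfer}
\subsection{Lower bounds on the edge count}
Lemma \ref{lem:integer} says that the pair $u,v$ sees a spectral gap of at least one. Heat therefore travels from $u$ to $v$ in logarithmic time, which is impossible unless most cuts between them are large.

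Diameter bounds from a spectral gap go back to Alon and Milman \cite{am} and to Chung, Faber, and Manteuffel \cite{cfm}. We use Davies' method of exponential weights \cite{davies}. The point here is to control the weighted operator by the number of edges in each cut, in place of the maximum degree.

\begin{theorem}\label{thm:lower}
Let $u$ and $v$ be at distance $d$ in a connected graph, and suppose that $\ev_L(u,v)$ does not meet $(0,1)$. If $d\ge4\log(2n)$, then
\[
n\ge\frac{d^3}{64\log^2(2n)},\qquad m\ge\frac{d^5}{2048\log^4(2n)} .
\]
In particular, Laplacian peak or perfect state transfer at distance $d$ requires $\Omega(d^3/\log^2d)$ vertices and $\Omega(d^5/\log^4d)$ edges.
\end{theorem}
\begin{proof}
Put $t=\log(2n)$. Since $(E_0)_{u,v}=1/n$ and $(B_L)_{u,v}\le1$,
\begin{equation}\label{eq:heat}
(\mathrm e^{-tL})_{v,u}\ge\frac1n-\mathrm e^{-t}=\mathrm e^{-t}.
\end{equation}
Let $V_i$ be the set of vertices at distance $i$ from $u$. For $1\le i\le d$, let $A_i$ be the adjacency matrix of the $m_i$ edges between $V_{i-1}$ and $V_i$. The spectrum of $A_i$ is symmetric and $\operatorname{Tr}A_i^2=2m_i$, so $\|A_i\|\le\sqrt{m_i}$.

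Let $I$ consist of $\lceil d/2\rceil$ indices with the smallest $m_i$, and put $\rho=\max_{i\in I}\sqrt{m_i}$. The $A_i$ with $i$ of a given parity have disjoint supports. Hence $\|\sum_{i\in I}A_i\|\le2\rho$.

Put $a=2t/|I|\le1$. Let $\Phi$ be the diagonal matrix whose entry on $V_j$ is $\exp(a\,|\{i\in I:i\le j\}|)$. The symmetric part of $-\Phi L\Phi^{-1}$ is
\[
-L+(\cosh a-1)\sum_{i\in I}A_i\preceq2\rho a^2\,\mathbb I .
\]
It follows that $\|\Phi\mathrm e^{-tL}\Phi^{-1}\|\le\mathrm e^{2\rho a^2t}$. By (\ref{eq:heat}), the $(v,u)$ entry of this matrix is at least $\mathrm e^{a|I|-t}=\mathrm e^t$. Therefore
\[
\rho\ge\frac1{2a^2}\ge\frac{d^2}{32t^2}.
\]
At least $d/2$ indices have $m_i\ge\rho^2$, so $m\ge d\rho^2/2$. Since $|V_{i-1}|+|V_i|\ge2\sqrt{m_i}$, we also have $n\ge d\rho/2$. These are the displayed bounds.

The last assertion is trivial if $n\ge d^5$. Otherwise $t=O(\log d)$, and we apply the bounds using Lemma \ref{lem:integer}.
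\end{proof}

The same bounds hold for a Laplacian periodic vertex of eccentricity $d$, because its eigenvalue support is integral \cite{coutinho}. They also hold for adjacency peak state transfer in regular graphs, where the two walks are equivalent.

Under a stronger gap assumption the logarithms disappear. Recall from \cite{oh} that a \emph{chain} consists of independent sets $V_0,\dots,V_d$, with consecutive sets completely joined.

\begin{proposition}\label{prop:chains}
A connected Laplacian integral graph of diameter $d$ has $\Omega(d^3)$ vertices and $\Omega(d^5)$ edges. The same holds for a chain with Laplacian peak state transfer between $V_0$ and $V_d$.
\end{proposition}
\begin{proof}
In the first case, let $V_0,\dots,V_d$ be the distance partition about a vertex of eccentricity $d$. In the second, $\ev_L(u,v)$ is the entire spectrum of the tridiagonal quotient, which is therefore integral. In both cases, every function $f$ that is constant on each $V_i$ and has mean $\bar f$ satisfies
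\[
f^\intercal Lf\ge\sum_w(f(w)-\bar f)^2 .
\]
Define $m_i$ as before, and put $N_r=|V_0|+\dots+|V_r|$. Reversing the order if necessary, assume that $N_r\le n/2$ for $r<d/2$.

For $1\le r\le d/4$, let $f$ equal $1$ up to $V_r$ and $0$ from $V_{2r}$ onward, with intermediate drops proportional to $1/m_i$. The inequality gives $\sum_{r<i\le2r}m_i^{-1}\le2/N_r$. By H\"older's inequality,
\[
r^3\le\Bigl(\sum_{r<i\le2r}\sqrt{m_i}\Bigr)^2\sum_{r<i\le2r}m_i^{-1}\le\frac{2N_{2r}^2}{N_r}.
\]
By induction, $N_r\ge r^3/128$ for all powers of two $r\le d/2$. Cauchy--Schwarz then gives $m\ge r^2N_r/2\ge r^5/256$ for powers of two $r\le d/4$. Take the largest such $r$.
\end{proof}

The chain $P_d$ of \cite{oh} is Laplacian integral, since its eigenvalues outside the quotient are vertex degrees. Both statements are therefore sharp up to constants.

\subsection{A Laplacian family with amplitude near one}
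We shall embed two weighted paths in one graph as invariant subspaces. The first contains the constant vector and supplies the gap that Theorem \ref{thm:lower} demands. The second carries almost all of the state.

Part (i) of the next lemma adapts the folding argument used for $P_d$ in \cite{oh}. Part (ii) describes the perfect transfer chain of Christandl, Datta, Ekert, and Landahl \cite{cdel}.

\begin{lemma}\label{lem:paths}
\textup{(i)} Give the edge $\{i,i+1\}$ of the path on $0,\dots,d$ the weight $(i+1)(2d+1-i)$. Its Laplacian $J$ has eigenvalues $2r(2r+1)$ for $0\le r\le d$, and the corner entry of the $r$th idempotent has sign $(-1)^r$.

\textup{(ii)} The symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $-\sqrt{j(K+1-j)}$, $1\le j\le K$, has eigenvalues $2r-K$ for $0\le r\le K$. The corner entry of the $r$th idempotent is $(-1)^r2^{-K}\binom Kr$.
\end{lemma}
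\begin{proof}
For (i), use the same weights on the path $0,\dots,2d+1$. The weight formula vanishes at $i=-1$ and $i=2d+1$. The Laplacian of this longer path therefore acts triangularly on polynomials in $i$, with eigenvalue $j(j+1)$ in degree $j$. It commutes with reflection, and the eigenpolynomial of degree $j$ has parity $(-1)^j$. Those of even degree restrict to eigenvectors of $J$. The signs follow from Sturm oscillation.

The matrix in (ii) is minus the quotient of the adjacency matrix of the $K$-cube by Hamming weight.
\end{proof}

Fix an integer $s\ge40$, and let $d$ be sufficiently large in terms of $s$. Put
\[
\gamma=16s^2,\qquad c_i=\gamma(i+1)(2d+1-i)\quad(0\le i<d),\qquad D=c_{d-2},
\]
so that every $c_i\le2D$. Choose an odd multiple $g$ of $\gamma$ such that
\[
b:=g^2(d+2)\in[D/6,D/5].
\]
There are integer $4\times4$ matrices $\Gamma_0,\dots,\Gamma_{d-1}$, with entries divisible by $g$, such that
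\begin{equation}\label{eq:quaternion}
\Gamma_i^\intercal\Gamma_i=g^2(i+2)(d+1-i)\,\mathbb I,\qquad\Gamma_{d-1-i}=\Gamma_i^\intercal .
\end{equation}
Indeed, by Lagrange's four-square theorem we may take $g$ times the matrix of multiplication by an integer quaternion. If $d$ is odd, we take the middle matrix to be $g(d+3)\mathbb I/2$. The product $\Gamma_{d-1}\cdots\Gamma_0$ is then a positive scalar matrix.

Every entry $w$ of $\Gamma_i$ satisfies
\begin{equation}\label{eq:entries}
|w|\le\sqrt{b(i+2)}\le\sqrt\gamma\,(d+2)(i+1)\le\frac{c_i}{4s}.
\end{equation}
For $i=d-2$ we also have $|w|\le\sqrt{3b}\le b/s$.

\begin{definition}
The graph $G_{s,d}$ has layers $V_0,\dots,V_d$. Each layer consists of $D$ \emph{fibers}, which are copies of $\Z/s$. These form four \emph{blocks} of $b$ fibers, each block indexed by $\Z/b$, together with $D-4b$ \emph{spare} fibers. To join two fibers \emph{with shift $\zeta$} is to join each $\xi$ in the first to $\xi+\zeta$ in the second. To join them \emph{fully} is to use all $s$ shifts. Let $u$ be the vertex $0$ of a spare fiber in $V_0$, and let $v$ be the vertex $0$ of a spare fiber in $V_d$.

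The edges are as follows. When block $j$ of $V_i$ is joined to block $j'$ of $V_{i+1}$, we write $w=(\Gamma_i)_{j',j}$.
\begin{itemize}
\item[(E1)] Let $i\ne d-2$. For each pair of blocks in $V_i$ and $V_{i+1}$, put $q=(c_i/4-w)/s$. Join their fibers with shift $0$ along a $(q+w)$-regular bipartite graph, and with each nonzero shift along a $q$-regular bipartite graph. Join the spare fibers of the two layers fully along a $(c_i/s)$-regular bipartite graph.
\item[(E2)] Join every fiber of $V_{d-2}$ to every fiber of $V_{d-1}$ with exactly one shift. Between two blocks, put $q=(b-w)/s$. Let the shift be a function of the difference of the fiber indices that takes the value $0$ exactly $q+w$ times and every other value $q$ times. Between fiber $a$ of a block and a spare fiber, use shift $a\bmod s$. Between two spare fibers, use shift $0$.
\item[(E3)] In $V_0$, join every fiber $a$ of block $1$ to the fiber of $u$ with shift $0$, and to $s-1$ other fixed spare fibers with shift $a\bmod s$. Do the same in $V_d$ with $v$.
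\item[(E4)] Call the block fibers and the fibers of $u$ and $v$ \emph{active}. So far, the degree of each active vertex is a multiple of $s$ and is at most $5D$. Choose $\Delta\in[5D,6D]$ with $\Delta\equiv g(d+2)\pmod{4\gamma}$. Raise all active degrees to $\Delta$ by joining each active fiber fully to spare fibers of its own layer that were not used in (E3).
\end{itemize}
\end{definition}

These choices are possible. In (E1), the numbers $q$ and $q+w$ are integers, and by (\ref{eq:entries}) they lie between $0$ and $c_i/(2s)\le b$. In (E2), they are nonnegative integers because $|w|\le b/s$. Finally, (E1) and (E4) ask for at most $6D/s$ spare fibers at a time, while at least $D/5-s$ are available. If the resulting graph is disconnected, the component of $u$ may be used in its place.

\begin{theorem}\label{thm:upper}
The graph $G_{s,d}$ has $O_s(d^3)$ vertices and $O_s(d^5)$ edges. The vertices $u$ and $v$ are at distance $d$ and have Laplacian peak state transfer at time $\pi/(2\gamma)$, with amplitude greater than $1-1/s$.
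\end{theorem}
\begin{proof}
Each layer has $sD=O_s(d^2)$ vertices, and edges lie within a layer or between consecutive layers. This gives the size bounds and shows that the distance is at least $d$. By (E1) and (E2), there is a path of length $d$ through spare fibers.

Let $\eta=e_0-\mathbf 1/s\in\R^{\Z/s}$. Let $f_u$ equal $\eta$ on the fiber of $u$ and vanish elsewhere, and define $f_v$ similarly. We can write
\[
e_u=f_u+\frac{\mathbf 1_{V_0}}{sD}+f,
\]
where $f$ is supported on $V_0$, is constant on fibers, and has sum zero. We treat the three terms in reverse order.

\emph{The term $f$.} Every vertex of $V_i$ has $c_i$ neighbors in $V_{i+1}$, and conversely. Consider the vectors that are constant on fibers, have sum zero on every layer, and vanish on $V_{d-1}\cup V_d$. This space is $L$-invariant. Indeed, the graph is invariant under simultaneous translation of all fibers, consecutive layers are joined regularly, and each vertex of $V_{d-1}$ has exactly one neighbor in every fiber of $V_{d-2}$. Hence $(E_\theta f)(v)=0$ for all $\theta$.

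\emph{The layer indicators.} These span an invariant subspace on which $L$ acts as $\gamma J$. By Lemma \ref{lem:paths}(i), the second term contributes to $(E_\theta)_{v,u}$ a number of sign $(-1)^r$ at
\begin{equation}\label{eq:slow}
\theta=2\gamma r(2r+1),\qquad0\le r\le d.
\end{equation}

\emph{The term $f_u$.} For $p\in\R^4$, let $f_i(p)$ equal $p_j\eta$ on every fiber of block $j$ of $V_i$, and vanish elsewhere. The $s$ translates of $\eta$ sum to zero. Consequently, a collection of joins that uses all shifts equally often contributes only to the degree. Since $s\mid b$, this includes the joins with shift $a\bmod s$, as seen from a spare fiber. Between two blocks, only the excess $w$ of the zero shift remains. Therefore
\[
Lf_u=\Delta f_u-f_0(e_1),\qquad
Lf_i(p)=\Delta f_i(p)-f_{i+1}(\Gamma_ip)-f_{i-1}(\Gamma_{i-1}^\intercal p),\qquad
Lf_v=\Delta f_v-f_d(e_1).
\]
Here the undefined term is replaced by $bp_1f_u$ when $i=0$, and by $bp_1f_v$ when $i=d$.

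Let $p^{(i)}$ be the unit vector in the direction of $\Gamma_{i-1}\cdots\Gamma_0e_1$, so that $p^{(0)}=p^{(d)}=e_1$. The vectors
\[
f_u,\quad b^{-1/2}f_0(p^{(0)}),\quad\dots,\quad b^{-1/2}f_d(p^{(d)}),\quad f_v
\]
are orthogonal, have equal norms, and span an invariant subspace. By (\ref{eq:quaternion}) and $b=g^2(d+2)$, the matrix of $L$ on this subspace is $\Delta\mathbb I$ plus $g$ times the matrix of Lemma \ref{lem:paths}(ii), with $K=d+2$. Only $f_v$ is nonzero at $v$, where it equals $1-1/s$. So $f_u$ contributes $(1-1/s)(-1)^r2^{-K}\binom Kr$ to $(E_\theta)_{v,u}$ at
\begin{equation}\label{eq:fast}
\theta=\Delta-gK+2gr,\qquad0\le r\le K .
\end{equation}

Put $\tau=\pi/(2\gamma)$. In both (\ref{eq:slow}) and (\ref{eq:fast}) we have $\mathrm e^{\ii\tau\theta}=(-1)^r$. For (\ref{eq:fast}), this uses that $g/\gamma$ is odd and that $4\gamma\mid\Delta-gK$. Every contribution thus has sign $\mathrm e^{\ii\tau\theta}$. No cancellation occurs when eigenvalues coincide, and (\ref{eq:peak}) holds. The contributions in (\ref{eq:fast}) alone have total absolute value $1-1/s$, and those in (\ref{eq:slow}) add to it.
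\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} together give the cost of distance.

\begin{corollary}
Fix $0<\varepsilon\le1$. Let $m_\varepsilon(d)$ be the least number of edges in a connected graph with Laplacian peak state transfer at distance $d$ and amplitude greater than $1-\varepsilon$. There are constants $c,C_\varepsilon>0$ such that, for all sufficiently large $d$,
\[
\frac{c\,d^5}{\log^4d}\le m_\varepsilon(d)\le C_\varepsilon d^5 .
\]
The least number of vertices lies between $c\,d^3/\log^2d$ and $C_\varepsilon d^3$.
\end{corollary}

\section{Conclusion}
We have found that Laplacian peak state transfer at distance $d$ costs $d^{5+o(1)}$ edges and $d^{3+o(1)}$ vertices, at any prescribed amplitude below one. The corresponding edge exponent for adjacency peak state transfer is three \cite{oh}, so the two models differ by a genuine power of the distance. We have also found that trees admit Laplacian peak state transfer at every distance.

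A factor of $\log^4d$ remains between our bounds. Theorem \ref{thm:lower} uses only the gap in the mutual support, and we do not know whether integrality can remove this factor in general. Our lower bound includes perfect state transfer, but our construction does not reach amplitude one. It would be interesting to know whether five is the correct exponent there too.

For trees, our proof gives no useful bound on the size, and for fixed $d$ the amplitude in our families tends to zero as $M$ grows. We leave open whether the lower bound $d!$ is close to the truth, as well as the question of \cite{oh} of whether the amplitude in trees can approach one.

\begin{thebibliography}{99}
\bibitem{bose} S. Bose, Quantum communication through an unmodulated spin chain, Phys. Rev. Lett. \textbf{91}, 207901 (2003).
\bibitem{cgs} G. Coutinho, K. Guo, and V. Schmeits, Peak state transfer in continuous quantum walks, arXiv:2505.11986.
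\bibitem{oh} A. Osborne and A. A. Houck, Peak state transfer in trees and the cost of distance, arXiv:2611.21567.
\bibitem{coutinho} G. Coutinho, Quantum walks and the size of the graph, Discrete Math. \textbf{342}, 2765 (2019).
\bibitem{cl} G. Coutinho and H. Liu, No Laplacian perfect state transfer in trees, SIAM J. Discrete Math. \textbf{29}, 2179 (2015).
\bibitem{csikvari} P. Csikv\'ari, Integral trees of arbitrarily large diameters, J. Algebraic Combin. \textbf{32}, 371 (2010).
\bibitem{gms} R. Grone, R. Merris, and V. S. Sunder, The Laplacian spectrum of a graph, SIAM J. Matrix Anal. Appl. \textbf{11}, 218 (1990).
\bibitem{am} N. Alon and V. D. Milman, $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators, J. Combin. Theory Ser. B \textbf{38}, 73 (1985).
\bibitem{cfm} F. R. K. Chung, V. Faber, and T. A. Manteuffel, An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian, SIAM J. Discrete Math. \textbf{7}, 443 (1994).
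\bibitem{davies} E. B. Davies, Large deviations for heat kernels on graphs, J. London Math. Soc. (2) \textbf{47}, 65 (1993).
\bibitem{cdel} M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Perfect state transfer in quantum spin networks, Phys. Rev. Lett. \textbf{92}, 187902 (2004).
\end{thebibliography}
\end{document}
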